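# A short proof of Koldobsky's theorem on embeddings of $\ell_q^n$ in $L_{-p}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koldobsky proved that, for $2<q\le\infty$ and $0<p<n$, the space $\ell_q^n$ embeds in $L_{-p}$ exactly when $p\ge n-3$. We give a short proof that treats all $q$ at once and requires no Fourier transform other than that of a Gaussian. By Archimedes' theorem on the sphere, the measure $\|x\|_q^{-p}dx$ is an average of linear images of a multiple of the measure $|y|^{n-3-p}dy$ on $\mathbb R^3$, which is positive definite for $n-3\le p<n$. For $p<n-3$, integrating out all variables but one gives a function too flat at the origin to be positive definite.

## 1. Introduction

Isometric embeddings in $L_p$ have been studied through positive definite functions since the work of Lévy [13] on stable laws. For $0<p\le2$, a space $(\mathbb R^n,\|\cdot\|)$ embeds in $L_p$ precisely when $\exp(-\|x\|^p)$ is positive definite. Answering questions of Schoenberg, Misiewicz [15] (for $q=\infty$) and Koldobsky [6] (for $2<q<\infty$) showed that this never happens for $\ell_q^n$ with $n\ge3$. Koldobsky [7] then introduced embeddings in $L_{-p}$, $0<p<n$, and characterized them by positive definiteness of the distribution $\|x\|^{-p}$. His main result [7, Theorems 3 and 4] says that $\ell_q^n$, $2<q\le\infty$, embeds in $L_{-p}$ if and only if $p\ge n-3$. The purpose of this note is to prove that result more simply.

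The proof in [7] computes the Fourier transforms of $\|x\|_\infty^{-p}$ and $\|x\|_q^{-p}$. It finds their signs by analytic continuation, an induction on alternating sums, and formulas for the moments of the Fourier transform of $\exp(-|t|^q)$. Integer exponents need a separate argument.

Later proofs apply to larger classes of norms; see [9, Chapter 4]. For $p\ge n-3$, one approximates the unit ball by smooth bodies, expresses the Fourier transform through fractional derivatives of parallel section functions by the formula of Gardner, Koldobsky and Schlumprecht [3], and applies Brunn's theorem. For $p<n-3$ and finite $q$, one has Koldobsky's second derivative test [8]. Kalton and Zymonopoulou [5] study direct sums by Gaussian processes and Mellin transforms. Recently Lin, Liu and Xiong [14] proved a stronger statement at the endpoint: for every norm on $\mathbb R^n$, $n\ge 4$, the measure $\|x\|^{3-n}dx$ is a mixture of Lebesgue measures on three-dimensional subspaces. They use Prékopa's theorem, the Blaschke–Petkantschin and Andréief formulas, and a compactness argument.

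None of these tools is needed for $\ell_q^n$. Section 2 recalls the definition of embedding and the criterion from [7]. In Section 3 we write down a random linear map $A:\mathbb R^3\to\mathbb R^n$ with independent rows for which

$$
\mathbb E\int_{\mathbb R^3}|y|^{n-3-p}F(Ay)\,dy=c\int_{\mathbb R^n}\|x\|_q^{-p}F(x)\,dx. \tag{1}
$$

If $p\ge n-3$, the weight on the left is a constant or a mixture of Gaussians, and positive definiteness follows. If $p<n-3$, a pointwise estimate of the norm contradicts a classical inequality for positive definite functions of one variable.

Both arguments use earlier ideas. Replacing uniform random variables by random points of the sphere in $\mathbb R^3$ is a known device in the study of Khinchin inequalities and sections of the cube [12], [11], [1]. The closest work is that of Chasapis, Nayar and Tkocz [2], who use the same random vectors as the rows of $A$ to express volumes of hyperplane sections of $\ell_q^n$-balls. This corresponds to $p=n-1$. What we add is the identity (1), and the observation that it gives the whole range $[n-3,n)$ directly. That flatness of a norm in one direction obstructs positive definiteness is the idea of Zastavnyi's theorem [16] and of the second derivative test [8], [10]. Our argument for $p<n-3$ is a finite difference version of that test. It never differentiates the norm, so it includes $q=\infty$.

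Section 4, which is not part of the proof, recalls how the theorem yields the inequality for stable vectors obtained in [7].

## 2. Embeddings in $L_{-p}$ and positive definiteness

We write $|x|$ and $(x,\xi)$ for the Euclidean norm and scalar product, and $\Omega$ for the unit sphere of $\mathbb R^n$. Test functions are Schwartz functions, and $\hat\phi(\xi)=\int\phi(x)e^{-i(x,\xi)}dx$. A tempered distribution $f$ is *positive definite* if

$$
\langle\hat f,\phi\rangle=\langle f,\hat\phi\rangle\ge0\quad\text{for every test function }\phi\ge0 .
$$

By Schwartz's theorem on positive distributions, this means that $\hat f$ is a non-negative tempered measure [4, p. 147]. By the Bochner–Schwartz theorem, it is also equivalent to the condition that $\langle f,\phi*\overline{\phi(-\cdot)}\rangle\ge0$ for all test functions $\phi$ [4, p. 152].

**Definition** ([7]). Let $0<p<n$. A normed space $(\mathbb R^n,\|\cdot\|)$ *embeds in* $L_{-p}$ if some finite symmetric measure $\gamma$ on $\Omega$ satisfies

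$$
\int_{\mathbb R^n}\|x\|^{-p}\phi(x)\,dx=\int_\Omega d\gamma(\xi)\int_{\mathbb R}|t|^{p-1}\hat\phi(t\xi)\,dt \tag{2}
$$

for all test functions $\phi$.

The following criterion is Theorem 1 of [7]. It amounts to passing to polar coordinates, and we include the proof for completeness.

**Theorem 1.** *Let $0<p<n$. The representation (2) exists if and only if the distribution $\|x\|^{-p}$ is positive definite.*

*Proof.* Suppose that (2) holds and $\phi\ge0$. The Fourier transform of $\hat\phi$ is $(2\pi)^n\phi(-\cdot)\ge0$, so (2) applied to $\hat\phi$ gives $\int\|x\|^{-p}\hat\phi(x)\,dx\ge0$.

Conversely, if $\|x\|^{-p}$ is positive definite, then $\mu=(2\pi)^{-n}(\|x\|^{-p})^\wedge$ is a symmetric non-negative tempered measure, and

$$
\int_{\mathbb R^n}\|x\|^{-p}\phi(x)\,dx=\int_{\mathbb R^n}\hat\phi\,d\mu. \tag{3}
$$

Dilating $\phi$ shows that $\mu(aE)=a^p\mu(E)$ for $a>0$ and Borel sets $E$. In particular, $\mu(\{0\})=0$. For Borel $E\subset\Omega$ put $\gamma(E)=\frac p2\,\mu\{t\xi:0<t\le1,\ \xi\in E\}$. Then $d\mu=2t^{p-1}dt\,d\gamma(\xi)$ in polar coordinates. Since $\gamma$ is finite and symmetric, (3) becomes (2). ∎

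## 3. Embeddings of $\ell_q^n$, $2<q\le\infty$

We begin with the identity (1). The geometric input is Archimedes' theorem: if $U$ is uniform on the unit sphere of $\mathbb R^3$ and $|\theta|=1$, then $(U,\theta)$ is uniform on $[-1,1]$.

**Lemma 1.** *Let $0<q\le\infty$ and $p>0$. There are a random linear map $A:\mathbb R^3\to\mathbb R^n$ and a constant $c>0$ such that (1) holds for every Borel function $F\ge0$.*

*Proof.* Let $w(t)=e^{-|t|^q}$ if $q<\infty$, and let $w$ be the indicator of $[-1,1]$ if $q=\infty$. In both cases $\prod_k w(x_k)=w(\|x\|_q)$. Put $b=\int_{\mathbb R}w$.

If $q<\infty$, let $R$ be a random variable with density $2qb^{-1}r^qe^{-r^q}$ on $(0,\infty)$; integration by parts shows that the total mass is $1$. If $q=\infty$, let $R=1$. Take $U$ as above, independent of $R$. By Archimedes' theorem, for every unit vector $\theta$ the variable $R\,(U,\theta)$ has density

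$$
\mathbb E\,\frac{\mathbf 1_{\{R\ge|t|\}}}{2R}=\frac{w(t)}b .
$$

Let $V_1,\dots,V_n$ be independent copies of $RU$, and put

$$
Ay=\big((V_1,y),\dots,(V_n,y)\big).
$$

For fixed $y\ne0$ the coordinates of $Ay$ are independent, so $Ay$ has density $(b|y|)^{-n}w(\|x\|_q/|y|)$. By Tonelli's theorem, the left-hand side of (1) is the integral of $F(x)$ against

$$
b^{-n}\int_{\mathbb R^3}|y|^{-3-p}\,w\Big(\frac{\|x\|_q}{|y|}\Big)\,dy
=\Big(4\pi b^{-n}\int_0^\infty t^{p-1}w(t)\,dt\Big)\,\|x\|_q^{-p}.
$$

Here we used polar coordinates and substituted $t=\|x\|_q/|y|$. The factor in parentheses is positive and finite. ∎

For $p<n-3$ we need a classical inequality for characteristic functions.

**Lemma 2.** *Let $g:\mathbb R\to\mathbb R$ be bounded, continuous, even, and positive definite as a distribution. Then, for every $a\in\mathbb R$,*

$$
g(0)-g(2a)\le4\,\big(g(0)-g(a)\big).
$$

*Proof.* We have $\int g\hat\psi\ge0$ for the non-negative test function

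$$
\psi(s)=2(1-\cos as)^2e^{-\varepsilon s^2}=(3-4\cos as+\cos2as)\,e^{-\varepsilon s^2}.
$$

The Fourier transform of $e^{ias-\varepsilon s^2}$ is $2\pi$ times the Gaussian density with mean $a$ and variance $2\varepsilon$. Letting $\varepsilon\to0$, we get $3g(0)-4g(a)+g(2a)\ge0$. ∎

**Theorem 2.** *Let $2<q\le\infty$ and $0<p<n$. The distribution $\|x\|_q^{-p}$ on $\mathbb R^n$ is positive definite if and only if $p\ge n-3$. Equivalently, these are exactly the values of $p$ for which $\ell_q^n$ embeds in $L_{-p}$.*

*Proof.* The two statements are equivalent by Theorem 1.

*Suppose that $p\ge n-3$.* Put $\alpha=p-n+3\ge0$, and let $\phi\ge0$ be a test function. Since $p<n$, both sides of (1) are finite for $F=|\hat\phi|$. Hence the integral

$$
I(A)=\int_{\mathbb R^3}|y|^{-\alpha}\hat\phi(Ay)\,dy
$$

converges absolutely for almost every $A$, and by linearity

$$
c\int_{\mathbb R^n}\|x\|_q^{-p}\hat\phi(x)\,dx=\mathbb E\,I(A).
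$$

Fix $A$ for which $I(A)$ converges absolutely. For $s>0$, Fubini's theorem and the formula for the Fourier transform of a Gaussian give

$$
J(s):=\int_{\mathbb R^3}e^{-s|y|^2}\hat\phi(Ay)\,dy
=\Big(\frac\pi s\Big)^{3/2}\int_{\mathbb R^n}e^{-|A^T\xi|^2/(4s)}\phi(\xi)\,d\xi\ge0 . \tag{4}
$$

If $\alpha=0$, then $I(A)=\lim_{s\to0}J(s)$ by dominated convergence. If $\alpha>0$, then $I(A)=\Gamma(\alpha/2)^{-1}\int_0^\infty s^{\alpha/2-1}J(s)\,ds$ by Fubini's theorem. In either case $I(A)\ge0$, so $\|x\|_q^{-p}$ is positive definite.

*Suppose that $p<n-3$*, and assume that $\|x\|_q^{-p}$ is positive definite. Write $x=(u,t)\in\mathbb R^{n-1}\times\mathbb R$ and put

$$
g(t)=\int_{\mathbb R^{n-1}}\|(u,t)\|_q^{-p}\,e^{-|u|^2}du .
$$

The integrand is at most the integrable function $\|u\|_q^{-p}e^{-|u|^2}$, so the even function $g$ is bounded and continuous. It is also positive definite. Indeed, if $\psi\ge0$ is a test function on $\mathbb R$, then $e^{-|u|^2}\hat\psi(t)$ is the Fourier transform of a non-negative test function on $\mathbb R^n$, and so $\int g\hat\psi\ge0$.

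Choose $r$ with $2<r<\min(q,\,n-1-p)$. We have $\|(u,t)\|_q\le(\|u\|_q^r+|t|^r)^{1/r}$, and $1-(1+z)^{-p/r}\le pz/r$ for $z\ge0$. Therefore, for $u\ne0$,

$$
0\le\|u\|_q^{-p}-\|(u,t)\|_q^{-p}\le\frac pr\,|t|^r\,\|u\|_q^{-p-r}. \tag{5}
$$

Since $p+r<n-1$, integrating (5) against $e^{-|u|^2}$ gives $g(0)-g(t)\le C|t|^r$ with $C<\infty$. The first inequality in (5) is strict when $t=1$ and $\|u\|_q<1$, so $g(1)<g(0)$. Applying Lemma 2 $m$ times, we obtain

$$
0<g(0)-g(1)\le4^m\big(g(0)-g(2^{-m})\big)\le C\,2^{(2-r)m}.
$$

The right-hand side tends to $0$ as $m\to\infty$, a contradiction. ∎

**Remark.** For $\max(0,n-3)<p<n$, integrating (4) against $s^{\alpha/2-1}ds$ and taking expectations also gives the Fourier transform in a visibly positive form:

$$
(\|x\|_q^{-p})^\wedge(\xi)=C_{n,p,q}\;\mathbb E\,|\xi_1V_1+\dots+\xi_nV_n|^{p-n},\qquad C_{n,p,q}>0 .
$$

For $p=n-1$ this is the expectation that appears in the section formulas of [11] and [2]. For $p=n-3>0$, the map $A$ is almost surely injective, so (1) is an explicit representation, for $\ell_q^n$, of the kind obtained for all norms in [14].

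## 4. The correlation inequality for stable vectors

Let $0<\beta\le2$, and let $X$ be a symmetric $\beta$-stable vector in $\mathbb R^n$. Its characteristic function is $\varphi_X(\xi)=\exp(-\int_0^1|\sum_i\xi_is_i|^\beta)$ for some $s_1,\dots,s_n\in L_\beta[0,1]$. Fix $1\le k<n$, and let $Y$ consist of independent copies of the blocks $(X_1,\dots,X_k)$ and $(X_{k+1},\dots,X_n)$. The following consequence of Theorem 2, and the way it is deduced, are from [7, Section 4].

**Corollary.** *If $2<q\le\infty$, $0<p<n$ and $p\ge n-3$, then $\mathbb E\|X\|_q^{-p}\ge\mathbb E\|Y\|_q^{-p}$, where infinite values are allowed.*

*Proof.* By Theorem 2, (3) holds for $\|\cdot\|_q$ with a tempered measure $\mu\ge0$. We first check that every random vector $Z$ with characteristic function $\varphi_Z\ge0$ satisfies

$$
\mathbb E\|Z\|_q^{-p}=\int\varphi_Z\,d\mu. \tag{6}
$$

Let $G$ be a standard Gaussian vector and $f_\varepsilon(z)=\mathbb E\|z+\varepsilon G\|_q^{-p}$. Applying (3) to the density of $z+\varepsilon G$ and averaging over $z=Z$, we get

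$$
\mathbb Ef_\varepsilon(Z)=\int\varphi_Z(\xi)\,e^{-\varepsilon^2|\xi|^2/2}\,d\mu(\xi).
$$

As $\varepsilon\downarrow0$, the right-hand side increases to $\int\varphi_Z\,d\mu$, and $f_\varepsilon(z)\to\|z\|_q^{-p}$ for every $z$. Splitting the expectation according to whether $|z+\varepsilon G|\ge|z|/2$ gives

$$
f_\varepsilon(z)\le C|z|^{-p}\Big(1+(|z|/\varepsilon)^ne^{-|z|^2/(8\varepsilon^2)}\Big)\le C'\|z\|_q^{-p}.
$$

Thus (6) follows by dominated convergence if its left-hand side is finite, and by Fatou's lemma otherwise.

Now let $X'=(X_1,\dots,X_k,-X_{k+1},\dots,-X_n)$. For real $a,b$,

$$
|a+b|^\beta+|a-b|^\beta\le2(a^2+b^2)^{\beta/2}\le2\big(|a|^\beta+|b|^\beta\big).
$$

Hence $\varphi_X+\varphi_{X'}\ge2\sqrt{\varphi_X\varphi_{X'}}\ge2\varphi_Y$. Integrate against $\mu$, and use (6) and $\|X'\|_q=\|X\|_q$. ∎

## References

1. G. Chasapis, H. König and T. Tkocz, *From Ball's cube slicing inequality to Khinchin-type inequalities for negative moments*, J. Funct. Anal. **281** (2021); arXiv:2011.12251.
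2. G. Chasapis, P. Nayar and T. Tkocz, *Slicing $\ell_p$-balls reloaded: stability, planar sections in $\ell_1$*, Ann. Probab. **50** (2022); arXiv:2109.05645.
3. R. J. Gardner, A. Koldobsky and T. Schlumprecht, *An analytic solution to the Busemann–Petty problem on sections of convex bodies*, Ann. of Math. **149** (1999), 691–703.
4. I. M. Gelfand and N. Ya. Vilenkin, *Generalized Functions 4. Applications of Harmonic Analysis*, Academic Press, New York, 1964.
5. N. J. Kalton and M. Zymonopoulou, *Positive definite distributions and normed spaces*, Adv. Math. **227** (2011); arXiv:1001.1412.
6. A. Koldobsky, *Schoenberg's problem on positive definite functions*, St. Petersburg Math. J. **3** (1992), 563–570.
7. A. Koldobsky, *Positive definite distributions and subspaces of $L_{-p}$ with applications to stable processes*, arXiv:math/9610208 (1996). Statement numbers refer to this version.
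8. A. Koldobsky, *Second derivative test for intersection bodies*, Adv. Math. **136** (1998), 15–25.
9. A. Koldobsky, *Fourier Analysis in Convex Geometry*, Amer. Math. Soc., Providence, 2005.
10. A. Koldobsky and Y. Lonke, *A short proof of Schoenberg's conjecture on positive definite functions*, Bull. London Math. Soc. **31** (1999), 693–699.
11. H. König and A. Koldobsky, *On the maximal measure of sections of the $n$-cube*, Contemp. Math. **599** (2013), 123–155.
12. H. König and S. Kwapień, *Best Khintchine type inequalities for sums of independent, rotationally invariant random vectors*, Positivity **5** (2001), 115–152.
13. P. Lévy, *Théorie de l'addition des variables aléatoires*, Gauthier-Villars, Paris, 1937.
14. C. Lin, Y.-D. Liu and G. Xiong, *An affirmative solution to the generalized Busemann–Petty problem with subspace dimensions 2 and 3*, arXiv:2608.05621 (2026).
15. J. Misiewicz, *Positive definite functions on $\ell_\infty$*, Statist. Probab. Lett. **8** (1989), 255–260.
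16. V. P. Zastavnyi, *Positive-definite functions that depend on a norm*, Dokl. Akad. Nauk **325** (1992), 901–903.
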